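\documentclass{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\s{\sigma}
\def\pauz{\hat{\sigma}^z}
\def\paux{\hat{\sigma}^x}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\clip}{clip}

\begin{document}
\title{Inference with controlled error in the transverse field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a deterministic algorithm that solves the quantum cavity equations of the transverse field Ising model to any prescribed accuracy. Like the quantum cavity mean field method of Dom\'{\i}nguez and Kappen, it is exact at zero transverse field and its cost is linear in the connectivity. In addition, its error is provably controlled. The starting point is an exact factorization of each message into a classical table and a quantum factor that is analytic and bounded by one, whatever the rest of the system may be. At fixed temperature and bounded transverse fields, such factors can be stored to accuracy $\epsilon$ with $\epsilon^{-o(1)}$ numbers. On trees and graphs of bounded treewidth we obtain $\ln Z$ and all magnetizations of $N$ spins within $\epsilon$ in $N(N/\epsilon)^{o(1)}$ operations, with no restriction on the degrees, couplings or longitudinal fields. The bound for $\ln Z$ extends to Hamiltonians with off-diagonal interactions, stoquastic or not.
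\end{abstract}
\maketitle

\section{Introduction}

The transverse field Ising model (TFIM) underlies much of the work on quantum annealing, quantum spin glasses and quantum Boltzmann machines. These applications call for thermal averages of local observables, often many times over. For a classical Ising model on a tree, Belief Propagation (BP) delivers all such averages in linear time, for any degrees, couplings and fields. The purpose of this paper is to show that nearly the same is true in a transverse field.

The quantum cavity method (QC) \cite{laumann,florent} extends BP by replacing each spin with a path in imaginary time. It is exact on trees, but its messages are functions on an infinite dimensional space. With $N_s$ time slices, a full table has $2^{N_s}$ entries. With a population of sampled paths \cite{florent}, a statistical error $\epsilon$ requires of the order of $\epsilon^{-2}$ samples per message.

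Cheaper schemes keep only a few parameters per message. The projected cavity mapping \cite{ioffe,dimitrova} uses one effective field, at a cost exponential in the connectivity. Dom\'{\i}nguez and Kappen \cite{DK} introduced the quantum cavity mean field (qCMF), which treats the constant paths exactly and the others in a mean field approximation. It scales linearly with the connectivity and reduces to BP in the classical limit. However, it has no error bound and no parameter with which to reduce the error. Tensor network methods for the Bethe lattice \cite{nagaj,qu} and matrix product messages \cite{crotti,park} do have such a parameter, but we know of no a priori bound on the bond dimension those algorithms need.

There are also algorithms with proven guarantees. For bounded degree and bounded interactions, Gibbs states have tensor network approximations of bond dimension $(N/\epsilon)^{O(\beta)}$ \cite{molnar}, which can be contracted on trees in polynomial time with an exponent that grows with $\beta$. Kuwahara, Alhambra and Anshu \cite{KAA} reached almost linear time on chains with bounded interactions. Guo \textit{et al.} \cite{guo} compute the free energy per spin to fixed accuracy in polynomial time for logarithmic treewidth, again with bounded degree and strength. On general graphs, Vuong \cite{vuong} gives a randomized polynomial time algorithm for the TFIM under a spectral bound on the couplings.

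We construct an algorithm, the dyadic quantum cavity method (dQC), that keeps the two advantages of qCMF and whose error decreases faster than any power of its cost. To our knowledge, it gives the first almost linear time guarantee at arbitrary fixed temperature on general trees, even of bounded degree.

The paper is organized as follows. Section \ref{sec:QC} reviews the cavity equations. Section \ref{sec:dQC} presents the factorization of the messages and the algorithm. Section \ref{sec:results} contains the guarantees on error and cost, and section \ref{sec:conclusion} concludes. Technical proofs are collected in the appendices.

\section{Quantum cavity equations for the TFIM}
\label{sec:QC}

We consider $N$ spins on a graph with edge set $E$ and Hamiltonian
\begin{equation}
\hat H=-\sum_{(ij)\in E}J_{ij}\pauz_i\pauz_j-\sum_i h_i\pauz_i-\sum_i B_i\paux_i ,
\end{equation}
with $Z=\Tr e^{-\beta\hat H}$. We may take $B_i\ge0$. Fix $b\ge1$ such that $\beta B_i\le b$ for all $i$, and put
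\[
\theta_i=\beta B_i/b\in[0,1],\qquad W=2\cosh b .
\]

A path is a piecewise constant function $\s:[0,1]\to\{\pm1\}$ with an even number $n(\s)$ of jumps. Let $\omega$ be the probability measure that gives weight $W^{-1}b^n\,d\tau_1\cdots d\tau_n$ to each initial value and jump times $\tau_1<\dots<\tau_n$. For several spins, $\omega$ denotes the product measure. We write $\E$ for the average under $\omega$, and $\E_i$ for the average over the path of spin $i$ alone. Expanding in $B_i\paux_i$ gives spin $i$ the path weight $W\theta_i^{n(\s_i)}\omega(d\s_i)$, with $0^0=1$.

With $m(\s)=\int_0^1\s\,d\tau$ and $\s_i\cdot\s_k=\int_0^1\s_i\s_k\,d\tau$, the cavity equations \cite{florent,DK} read
\begin{align}
\mu_{k\to i}(\s_k)&\propto\theta_k^{n(\s_k)}e^{\beta h_km(\s_k)}\prod_{j\in\partial k\setminus i}M_{j\to k}(\s_k),\label{eq:mu}\\
M_{k\to i}(\s_i)&\propto\E_k\!\left[e^{\beta J_{ik}\s_i\cdot\s_k}\mu_{k\to i}(\s_k)\right].\label{eq:M}
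\end{align}
The single site density $\rho_k$ is given by \eqref{eq:mu} with all neighbors included, and $\rho_{ij}\propto e^{\beta J_{ij}\s_i\cdot\s_j}\mu_{i\to j}\mu_{j\to i}$. By \textit{local observables} we mean
\begin{equation}
m_i^z=\langle\s_i(0)\rangle,\qquad m_i^x=\frac{\langle n(\s_i)\rangle}{\beta B_i},\qquad c^{zz}_{ij}=\langle\s_i(0)\s_j(0)\rangle\quad\text{for }(ij)\in E,
\end{equation}
with $m^x_i=0$ if $B_i=0$.

We will need messages that depend on several paths. Let $A$ and $S$ be disjoint sets of spins such that all neighbors of $A$ lie in $A\cup S$. For $s\in\{\pm1\}^S$, let $\hat H_A(s)$ be the sum of the terms of $\hat H$ that act on $A$, with $\pauz_j$ replaced by $s_j$ for $j\in S$. A joint path $\s$ of $S$ with $n$ jumps visits configurations $s_0,\dots,s_n$ for durations $t_0,\dots,t_n$ that add up to one. Its \textit{type} consists of $s_0$ and the ordered list of the spins that jump. The message from $A$ to $S$ is
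\begin{equation}
F(\s)=\Tr_A\left[e^{-\beta t_0\hat H_A(s_0)}\cdots e^{-\beta t_n\hat H_A(s_n)}\right].
\label{eq:F}
\end{equation}
It is nonnegative, since it is an integral of nonnegative weights over the paths of $A$.

On a tree, $M_{k\to i}\propto F$ with $S=\{i\}$ and $A$ the branch that contains $k$. On a graph with loops, we iterate \eqref{eq:mu} and \eqref{eq:M} in parallel sweeps, starting from $M_{k\to i}=e^{u_{ki}m(\s_i)}$ with any real $u_{ki}$. The result of $L$ sweeps is again of the form \eqref{eq:F}. In that case $A$ is a branch of the tree of non-backtracking walks of length at most $L$, with shifted fields on the last generation.

\section{Controlled solution of the cavity equations}
\label{sec:dQC}

The qCMF messages $M_{k\to i}$ depend on a path only through $m(\s_i)$. This cannot be exact even when $k$ is a leaf. Write $\hat H_\pm=\hat H_{\{k\}}(\pm1)$. A path with $m=0$ and two jumps has $F=\Tr e^{-\beta\hat H_+/2}e^{-\beta\hat H_-/2}$. For ever faster regular alternation, still with $m=0$, $F$ tends to $\Tr e^{-\beta(\hat H_++\hat H_-)/2}$. When $J_{ik}B_k\neq0$ the Golden--Thompson inequality is strict and the two values differ. A convergent method must therefore resolve the individual durations.

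\subsection{Classical and quantum factors of a message}

We take from \cite{DK} the idea of separating classical and quantum parts, but we make the separation multiplicative. For a positive table $z(s)$, define $[z]_\s=\prod_l z(s_l)^{t_l}$. We write
\begin{equation}
F(\s)=[z]_\s\,R(\s),\qquad z(s)=\Tr_Ae^{-\beta\hat H_A(s)} .
\label{eq:split}
\end{equation}
For a single spin, $[z]_\s\propto e^{um(\s)}$ is an ordinary cavity field. The quantum factor $R$ equals one on constant paths.

Let $\Sigma=\{t\in\mathbb C\setminus\{0\}:|\arg t|<\pi/4\}$. We call a function of paths \textit{regular} if, for each type, it is the restriction to real durations of a holomorphic function on $\Sigma^{n+1}$ of modulus at most one.

\begin{lemma}\label{lem:holder}
The quantum factor of every message is regular. In particular, $0\le R\le1$.
\end{lemma}
\begin{proof}
For $t\in\Sigma^{n+1}$, put $u_l=t_l/\sum_jt_j$. The numerator and denominator both lie in $\Sigma$, so $\operatorname{Re}u_l>0$. Moreover, $\sum_l\operatorname{Re}u_l=1$. H\"older's inequality for Schatten norms \cite{bhatia} gives
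\[
\Big|\Tr\prod_le^{-\beta u_l\hat H_A(s_l)}\Big|\le\prod_l\big\|e^{-\beta u_l\hat H_A(s_l)}\big\|_{1/\operatorname{Re}u_l}=\prod_lz(s_l)^{\operatorname{Re}u_l}.
\]
The trace divided by $\prod_lz(s_l)^{u_l}$ is the required extension.
\end{proof}

Estimates of this kind are standard for multi-time thermal correlations \cite{araki}. What matters here is that no parameter of the Hamiltonian enters the bound. Large degrees, couplings and fields can make $z$ vary enormously, while $R$ always stays in the same class.

\subsection{A universal set of paths}

From now on $|S|\le v$ for a fixed $v$. The letter $C$ denotes constants that depend only on $b$ and $v$ and may change from line to line. Costs are counted in arithmetic operations, comparisons and elementary function evaluations on real numbers.

The accuracy is set by one integer $p\ge16$. A \textit{cell} is the set of paths of a given type with
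\begin{equation}
t_l\in I_l=(2^{-a_l-1},2^{-a_l}],\qquad l=0,\dots,n,
\end{equation}
for given integers $a_l\ge0$. We keep the cells of positive measure with $\sum_la_l\le4p$. Each constant path is a kept cell by itself, of weight $W^{-|S|}$. Let $V_S$ be the space of functions that are polynomials of total degree at most $p$ in the durations on each kept cell, and vanish elsewhere.

Polynomials on dyadic intervals are familiar from the discrete Lehmann representation of two-point functions \cite{DLR}, which has been extended to three points \cite{DLR3}. Here the number of times is unbounded. The joint limits on $\sum_la_l$ and on the total degree keep the space small.

We represent functions by their values on finitely many paths in the kept cells, called \textit{nodes}. The nodes carry positive weights, chosen so that the weighted sum $\nu(\cdot)$ satisfies
\begin{equation}
\nu(qq')=\E[qq']\qquad\text{for all }q,q'\in V_S .
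\label{eq:exact}
\end{equation}
The total weight is then at most one. We write $\|\cdot\|_\nu$ and $\|\cdot\|_\omega$ for the two $L^2$ norms, which agree on $V_S$.

Suppose that $S'$ is obtained from $S$ by adding or removing one spin. The \textit{transfer matrix} $T$ maps node values for $S$ to node values for $S'$. It fits an element of $V_S$ by least squares in $\|\cdot\|_\nu$, projects it orthogonally onto $V_{S'}$ in $L^2(\omega)$, and evaluates the result at the nodes of $S'$. The first step is Sloan's hyperinterpolation \cite{sloan}. None of the three steps increases the norm, so $\|Tf\|_\nu\le\|f\|_\nu$.

\begin{lemma}\label{lem:nodes}
Let $Q(p)=\exp(Cp\ln\ln p/\ln p)$.
\begin{enumerate}
\item[(a)] For every regular $f$ there is $q\in V_S$ with $|f-q|\le2^{-p}$ on the kept cells and $\|f-q\|_\omega\le C2^{-p}$.
\item[(b)] A set of at most $Q(p)$ nodes satisfying \eqref{eq:exact}, its weights and the transfer matrices can be computed in $Q(p)$ operations.
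\item[(c)] For regular $f$ we have $\|Tf-f'\|_\nu\le C2^{-p}$. Here $f'=f$ if a spin is added, and $f'=\E_if$ if spin $i$ is removed.
\end{enumerate}
\end{lemma}
The proof is in Appendices \ref{app:approx} and \ref{app:nodes}. Note that $Q(p)=2^{o(p)}$. The nodes and matrices depend only on $b$, $v$ and $p$, so they can be reused for every instance, for example throughout a learning loop.

\subsection{The dyadic quantum cavity algorithm}

An approximate message consists of a positive table $\tilde z$ and node values $\tilde R\in[0,1]$, equal to one on constant paths. Its error is
\begin{equation}
\Delta=\max_s|\ln\tilde z(s)-\ln z(s)|+\|\tilde R-R\|_\nu .
\end{equation}
The operation $\clip$ moves each node value to the nearest point of $[0,1]$ and resets the values on constant paths to one. By Lemma \ref{lem:holder} it cannot increase the error. Messages are built with three operations.

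\textit{Product.} If $A_1$ and $A_2$ are disjoint and no edge joins them, their messages to $S$ multiply. We multiply the tables and we multiply the node values.

\textit{Extension.} Adding to $S$ a spin outside $A\cup S$ leaves $F$ unchanged. We keep $\tilde z$ and replace $\tilde R$ by $\clip(T\tilde R)$.

\textit{Elimination.} A spin $i\in S$ whose neighbors all lie in $A\cup S$ can be moved into $A$. Write $s=(s',s_i)$, with $s'$ a configuration of $S\setminus i$, and define
\begin{equation}
\zeta(s)=z(s)\,e^{\beta s_i(h_i+\sum_{j\in S\setminus i}J_{ij}s_j)},\qquad
y(s')=\sum_{s_i}\zeta(s',s_i),\qquad
G=\theta_i^{n(\s_i)}[\zeta/y]\,R .
\label{eq:G}
\end{equation}
Integrating over the path of $i$ gives the new message $F'=[y]\,g$, where $g=W\E_iG$. Let $g_0(s')$ be the value of $g$ on the constant path $s'$. The new factors are
\begin{equation}
z'=y\,g_0,\qquad R'=g/[g_0].
\label{eq:elim}
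\end{equation}
Since $0\le G\le1$, we have $0\le g\le W$. The two constant paths of $i$ together contribute exactly one to $g_0$, so $g_0\ge1$. The algorithm evaluates \eqref{eq:G} at the nodes from $(\tilde z,\tilde R)$ and sets
\begin{equation}
\tilde g=W\,T\tilde G,\qquad \tilde g_0(s')=\max\{1,\tilde g(s')\},\qquad \tilde z'=\tilde y\,\tilde g_0,\qquad\tilde R'=\clip(\tilde g/[\tilde g_0]).
\label{eq:elimapprox}
\end{equation}

A cavity update along $k\to i$ takes the product of the messages entering $k$ from $\partial k\setminus i$, extends it to $\{i,k\}$ and eliminates $k$. For a weak edge, with $x=\beta J_{ik}$ and $0<|x|\le1$, we use a variant whose error is proportional to $|x|$. Form $G$ as in \eqref{eq:G} with $S=\{k\}$, so that $G\propto\mu_{k\to i}$, and let $D=(e^{x\s_i\cdot\s_k}-1)/x$. The exact and approximate updates are
\begin{equation}
M=1+x\,\frac{\E_k[DG]}{\E G},\qquad
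\tilde M=1+x\,\frac{T(D\cdot T\tilde G)}{\nu(\tilde G)} .
\label{eq:weak}
\end{equation}
The inner $T$ adds $i$ and the outer one removes $k$. We move each value of $\tilde M$ to the nearest point of $[1/3,3]$, take $\tilde z'$ from the constant paths and set $\tilde R'=\clip(\tilde M/[\tilde z'])$. The error is measured against $M$ as normalized in \eqref{eq:weak}. This normalization affects no local observable.

\begin{algorithm}[H]
\caption{Dyadic quantum cavity method (dQC)}\label{alg}
\begin{algorithmic}[1]
\STATE Compute the nodes and transfer matrices for one and two spins.
\STATE Initialize each message with $\tilde z(s)=e^{u_{ki}s}$ and $\tilde R=1$.
\STATE For each spin $k$, form all the products of its incoming messages that omit one neighbor. With running products from the left and from the right, this takes $O(|\partial k|)$ products.
\STATE Update each message $k\to i$, using \eqref{eq:weak} if $\beta|J_{ik}|\le1$, and an extension followed by \eqref{eq:elimapprox} otherwise.
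\STATE Repeat steps 3 and 4 for a total of $L$ sweeps.
\STATE Compute the local observables as in Appendix \ref{app:obs}.
\end{algorithmic}
\end{algorithm}

Each operation costs at most $Q(p)$, after enlarging the constant in $Q$. The work at a spin is thus linear in its connectivity. When all $B_i$ vanish, the algorithm coincides with classical BP for every $p$ (Appendix \ref{app:classical}). The following stability estimate is proved in Appendices \ref{app:obs} and \ref{app:stability}.

\begin{lemma}\label{lem:stable}
The error of a product is at most the sum of the errors of its factors. For an input of error $\Delta$:
\begin{enumerate}
\item[(a)] an extension or an elimination gives an error at most $C(\Delta+2^{-p})$;
\item[(b)] the update \eqref{eq:weak} gives an error at most $C|x|(\Delta+2^{-p})$;
\item[(c)] if $A\cup S$ is the whole system, then $\ln Z$ and the local observables within $S$ are obtained with error at most $C(\Delta+2^{-p})$.
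\end{enumerate}
\end{lemma}

\section{Results and discussion}
\label{sec:results}

We first compare dQC with the exact cavity iteration on an arbitrary graph. Define
\[
\gamma=1+\max_i\sum_{k\in\partial i}\min\{1,\beta|J_{ik}|\}.
\]
This quantity is bounded for graphs of bounded degree with any couplings. It is also bounded for dense graphs with bounded total coupling per spin.

\begin{theorem}\label{thm:cavity}
On any graph, $L\ge1$ sweeps of Algorithm \ref{alg} take $O(L(N+|E|)Q(p))$ operations. The resulting local observables differ from those after $L$ exact sweeps by at most
\[
(C\gamma)^{L+1}2^{-p},
\]
where $C$ depends only on $b$.

Suppose that the observables of the exact iteration are within $c\kappa^L$ of their limits, for some $\kappa<1$. Then these limits can be computed within $\epsilon$ in $(N+|E|)\,\epsilon^{-o(1)}$ operations, where the factor $\epsilon^{-o(1)}$ depends only on $\epsilon$, $b$, $\gamma$, $c$ and $\kappa$.
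\end{theorem}
\begin{proof}
The exact iterates are messages of the form \eqref{eq:F} on the tree of walks, so Lemma \ref{lem:stable} applies with $v=2$. The errors in successive sweeps satisfy
\[
\Delta^{(L+1)}_{k\to i}\le C\min\{1,\beta|J_{ik}|\}\Big(2^{-p}+\sum_{j\in\partial k\setminus i}\Delta^{(L)}_{j\to k}\Big).
\]
Put $X_L=2^{-p}+\max_i\sum_{k\in\partial i}\Delta^{(L)}_{k\to i}$. Then $X_0=2^{-p}$ and $X_{L+1}\le C\gamma X_L$. The densities $\rho_i$ and $\rho_{ij}$ require products and at most two extensions, so Lemma \ref{lem:stable} bounds the error of the observables by $CX_L$. For the last claim, take $L=O(\ln\epsilon^{-1})$ and then $p=O(\ln\epsilon^{-1})$.
\end{proof}

The convergence hypothesis concerns only the exact equations, and it does not exclude ordered phases. A sufficient condition, of the kind given by Mooij and Kappen for classical BP \cite{mooij}, is
\begin{equation}
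\kappa=\max_{k\to i}\sum_{j\in\partial k\setminus i}\tanh\beta|J_{jk}|<1 .
\label{eq:kappa}
\end{equation}
Under this condition $c$ and $\gamma$ are bounded in terms of $\kappa$ (Appendix \ref{app:conv}). The cost per edge for a given accuracy is then independent of the connectivity.

We turn next to graphs on which the true thermal averages can be reached. A tree decomposition of a graph is a tree of sets of spins, called bags. Every spin and every edge must lie in some bag, and the bags that contain a given spin must form a subtree. The treewidth is at most $w$ if there is a decomposition with bags of size at most $w+1$. Trees have $w=1$.

On a tree of large diameter, the factor $(C\gamma)^{L+1}$ is too large to be useful. We avoid it by changing the order of elimination. For fixed $w$, one can compute in $O(N)$ time a rooted binary tree decomposition with $O(N)$ bags, each of size at most $3w+3$, and with depth $O(\ln N)$ \cite{bodlaender,BH}.

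\begin{theorem}\label{thm:tree}
Fix $b$ and $w$. Consider a TFIM on a graph of treewidth at most $w$, with $\beta B_i\le b$ and with arbitrary degrees, couplings and longitudinal fields. A deterministic algorithm returns $\ln Z$ and all local observables, each within $\epsilon$, in
\begin{equation}
N\exp\left[O\!\left(\frac{\ell\,\ln\ln\ell}{\ln\ell}\right)\right]=N\,(N/\epsilon)^{o(1)},\qquad \ell=\max\{16,\ln(N/\epsilon)\},
\label{eq:cost}
\end{equation}
operations. The constants depend only on $b$ and $w$.
\end{theorem}
\begin{proof}
Use the decomposition above, with $v=3w+3$. For adjacent bags $X$ and $Y$, let $A_{X\to Y}$ be the set of spins that occur on the side of $X$ but not in $Y$. We compute the message from $A_{X\to Y}$ to $Y$.

The sets $A_{X'\to X}$ for the other neighbors $X'$ of $X$ are disjoint, and no edge joins them. There are at most two of them, and we multiply their messages. The empty product is one. Next we eliminate the spins of $X\setminus Y$. This is allowed, because every bag containing such a spin lies on the side of $X$. Finally we extend by the spins of $Y\setminus X$.

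One upward and one downward pass give all the messages, with $O(N)$ products, extensions and eliminations. The product of all messages entering a bag $X$ is the message to $X$ from the rest of the system. It yields $\ln Z$ and the local observables within $X$.

By Lemma \ref{lem:stable}, the largest value of $\Delta+2^{-p}$ grows by at most a constant factor at each bag. Every chain of dependencies is a simple path in the decomposition, and so has length $O(\ln N)$. All final errors are therefore at most $(2N)^C2^{-p}$. It suffices to take $p=O(\ell)$, and the cost $O(NQ(p))$ is \eqref{eq:cost}.
\end{proof}

No decay of correlations is assumed. The theorem covers stars with any number of leaves and finite trees at low temperature, which are among the test cases of \cite{DK}. It also covers frustrated graphs with short loops, such as triangular strips.

Dom\'{\i}nguez and Kappen \cite{DK} proposed interactions such as $\paux_i\paux_j$ as a direction for future work. Our argument handles them too, and does not need positive path weights. We say that a Pauli string \textit{flips} a spin if it acts on it as $\hat\s^x$ or $\hat\s^y$. In the interaction graph, two spins are adjacent if some string acts on both.

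\begin{theorem}\label{thm:pauli}
Fix $b$, $r$ and $w$. Let $\hat H=\sum_\alpha c_\alpha\hat P_\alpha$ be a real combination of Pauli strings whose interaction graph has treewidth at most $w$. Suppose that each spin is flipped by at most $r$ strings, and that $\beta|c_\alpha|\le b$ for every string that flips a spin. The diagonal terms are unrestricted. Then $\ln Z$, and the thermal average of any given Pauli string of bounded size, can be computed deterministically within $\epsilon$ at the cost \eqref{eq:cost}.
\end{theorem}

The proof is in Appendix \ref{app:pauli}. The theorem includes all qubit models with bounded two-body interactions on trees of bounded degree, for instance the Heisenberg model. Single-site fields of any size are allowed there, since local rotations make them diagonal.

In summary, dQC removes the uncontrolled error of qCMF while keeping its scaling with the connectivity and its classical limit. Its dependence on the accuracy is $\epsilon^{-o(1)}$, against $\epsilon^{-2}$ for sampled messages. On trees, the polynomial time obtained from \cite{molnar} becomes almost linear, and for the TFIM the bounds on the degree and on the classical energies are no longer needed. On chains with bounded interactions, the subpolynomial factor of \cite{KAA} remains smaller than ours.

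\section{Conclusions}
\label{sec:conclusion}

Once its classical part is divided out, every quantum cavity message belongs to a single class of bounded analytic functions. That class is closed under products, and it can be represented on one small set of paths that does not depend on the instance. At fixed $\beta B$, the transverse field therefore increases the cost of inference on trees by only a subpolynomial factor over classical BP.

The results have limits. They are asymptotic, the exponent $o(1)$ decays slowly, and the constants grow quickly with $b$, so they do not reach zero temperature. We have not implemented the algorithm, and we expect qCMF to remain faster when modest accuracy is enough. On general graphs with loops, Theorem \ref{thm:cavity} controls the error in solving the cavity equations, but not the error of the Bethe approximation itself. It would be interesting to know whether nodes adapted to the instance can make the cost polynomial in $\beta B$.

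\appendix

\section{Observables and free energy}
\label{app:obs}

We prove Lemma \ref{lem:stable}(c). Let $f$ be regular, let $\tilde f$ be any node values, and let $\phi$ be a function of the type alone. Take $q$ from Lemma \ref{lem:nodes}(a). The restriction of $\phi$ to the kept cells lies in $V_S$. Hence \eqref{eq:exact} gives $\nu(\phi q)=\E[\phi q]$ and $\|\phi\|_\nu\le\|\phi\|_\omega$. By the Cauchy--Schwarz inequality,
\begin{equation}
|\nu(\phi\tilde f)-\E[\phi f]|\le\|\phi\|_\omega\big(\|\tilde f-q\|_\nu+\|q-f\|_\omega\big)\le\|\phi\|_\omega\big(\|\tilde f-f\|_\nu+C2^{-p}\big).
\label{eq:quad}
\end{equation}

Suppose that $A\cup S$ is the whole system. Let $\zeta(s)$ be $z(s)$ times the Boltzmann factor of the longitudinal fields and couplings within $S$. Put
\[
y=\sum_s\zeta(s),\qquad f=[\zeta/y]R,\qquad\phi_0=\prod_{i\in S}\theta_i^{n(\s_i)} .
\]
The function $f$ is regular (Appendix \ref{app:approx}), and $Z=yW^{|S|}\,\E[\phi_0f]$. The observables $m^z_i$, $c^{zz}_{ij}$ and $m^x_i$ equal $\E[\phi f]/\E[\phi_0f]$ with, respectively,
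\[
\phi=\s_i(0)\phi_0,\qquad\phi=\s_i(0)\s_j(0)\phi_0,\qquad\phi=b^{-1}\partial\phi_0/\partial\theta_i .
\]
The last function is at most $n(\s_i)/b$, and $\E\,n(\s_i)^2=b^2+b\tanh b\le2b^2$. Thus $\|\phi\|_\omega\le\sqrt2$ in all cases.

The algorithm uses the same formulas with $\tilde z$, $\tilde R$ and $\nu$. The error in $\ln y$ is at most $\max|\ln(\tilde z/z)|$, and the error in $\ln(\zeta/y)$ is at most twice that. Both $\ln(\zeta/y)$ and its approximation are nonpositive, and the exponential is 1-Lipschitz on the negative axis. Therefore
\begin{equation}
\big\|[\tilde\zeta/\tilde y]\tilde R-[\zeta/y]R\big\|_\nu\le2\Delta .
\label{eq:Gerr}
\end{equation}
Both $\E[\phi_0f]$ and $\nu(\phi_0\tilde f)$ are at least $W^{-|S|}$, which is the contribution of the constant paths. The claim now follows from \eqref{eq:quad} and \eqref{eq:Gerr}.

\section{Details of the dQC algorithm}

\subsection{Approximation of regular functions}
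\label{app:approx}

\textit{Closure properties.} Products of regular functions are regular. So are functions of the type alone with modulus at most one, and functions $[z]$ with $0<z\le1$. A regular function stays regular when a spin is added, because the old durations are sums of the new ones and $\Sigma$ is closed under addition. In particular, $G$ in \eqref{eq:G} is regular.

For $t\in\Sigma^{n+1}$ we have $|t_l|\le\sqrt2\operatorname{Re}t_l$. The normalized durations $u_l=t_l/\sum_jt_j$ therefore satisfy $\sum_l|u_l|\le\sqrt2$. Continuing $\s_i\cdot\s_k$ as $\sum_l\pm u_l$ gives $|D|\le e^{\sqrt2}-1<4$ for $|x|\le1$. Hence $D/4$ is regular.

If $f$ is regular, then so is $W^{-1}\E_if$. To see this, fix a type for $S\setminus i$, with durations $t_l$. Suppose that spin $i$ jumps $n_l$ times in the $l$-th interval and divides it into fractions $\xi_{l0},\dots,\xi_{ln_l}$. These fractions range over a simplex of volume $1/n_l!$. Then
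\[
\E_if=\frac1W\sum_{\s_i(0)}\ \sum_{\sum_ln_l\text{ even}}\ \prod_l(bu_l)^{n_l}\int d\xi\;f\big((\xi_{lj}t_l)_{l,j}\big).
\]
Each term is holomorphic on $\Sigma^{n+1}$. The series converges uniformly and is bounded by $(2/W)\cosh(\sqrt2\,b)\le W$.

\textit{Proof of Lemma \ref{lem:nodes}(a).} Fix a kept cell and let $c_l$ be the midpoint of $I_l$. On the cell, $|t_l-c_l|\le c_l/3$. The closed disc of radius $2c_l/3$ about $c_l$ lies in $\Sigma$, because $2/3<1/\sqrt2$. Thus $\lambda\mapsto f(c+\lambda(t-c))$ is holomorphic and bounded by one for $|\lambda|\le2$. Its $j$-th Taylor coefficient is a homogeneous polynomial of degree $j$ in $t-c$, of modulus at most $2^{-j}$. Let $q$ be the sum of the coefficients with $j\le p$. Then $|f-q|\le2^{-p}$ on the cell.

On a discarded cell, $\prod_lt_l^{-1/2}>4^p$. There are at most $2^{|S|}v^n$ types with $n$ jumps, and each has density at most $2^{-|S|}b^n$. Dirichlet's integral gives
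\[
\E\prod_lt_l^{-1/2}\le\sum_{n\ge0}(vb)^n\frac{\pi^{(n+1)/2}}{\Gamma\big(\frac{n+1}2\big)}<\infty .
\]
By Markov's inequality, the discarded cells have total measure at most $C4^{-p}$. Since $|f|\le1$ and $q=0$ there, $\|f-q\|_\omega\le C2^{-p}$.

\textit{Proof of Lemma \ref{lem:nodes}(c).} Both $f$ and $f'/W$ are regular. Part (a) gives $q\in V_S$ and $q'\in V_{S'}$ within $C2^{-p}$ of $f$ and $f'$, in both norms. Let $\Pi$ be the orthogonal projection onto $V_{S'}$. We have $Tq=\Pi q$, $\Pi f=\Pi f'$ and $\Pi q'=q'$. At the nodes of $S'$, it follows that
\[
Tf-f'=T(f-q)+\Pi(q-f)+\Pi(f'-q')+(q'-f').
\]
The maps $T$ and $\Pi$ are contractions, and the two norms agree on $V_{S'}$. Each of the four terms thus has $\nu$-norm at most $C2^{-p}$.

\subsection{Construction of the nodes}
\label{app:nodes}

We prove Lemma \ref{lem:nodes}(b).

\textit{Counting.} On a kept cell with $n$ jumps, the inequality of arithmetic and geometric means gives
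\[
2^{-4p-(n+1)}<\prod_lt_l\le(n+1)^{-(n+1)} .
\]
Hence $n+1\le K$ for some integer $K=\Theta(p/\ln p)$. There are at most $2^vKv^K$ types, and each has at most $\binom{4p+K}{K}$ kept cells. Every polynomial space used below has dimension at most $\binom{4p+2K}{K}$, and
\[
\ln\binom{4p+2K}{K}\le K\ln\big[e(2+4p/K)\big]=O\!\left(\frac{p\ln\ln p}{\ln p}\right).
\]
Any fixed polynomial in these numbers, in $p$ and in $2^K$ is therefore bounded by $Q(p)$.

\textit{Nodes.} A constant path is its own node. On a cell with $n\ge1$ jumps, $\omega$ is a multiple of Lebesgue measure in the jump times, and we need a positive rule that is exact up to degree $2p$. Such a rule exists by Tchakaloff's theorem \cite{tchakaloff}. We build one efficiently by adding one variable at a time and pruning, as in recombination methods \cite{litterer}.

Put $\tau_0=0$ and $\tau_{n+1}=1$, so that the cell is given by $\tau_{l+1}-\tau_l\in I_l$ for $0\le l\le n$. For $1\le m\le n$, define
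\[
\mathcal B_m=\Big\{1-\sum_{l=m}^ne_l:\ e_l\text{ is an endpoint of }I_l\Big\},\qquad|\mathcal B_m|\le2^K .
\]
Let $U_m$ be the space of piecewise polynomials in $(\tau_1,\dots,\tau_m)$ of total degree at most $2p+n-m$, where the piece is determined by the position of $\tau_m$ relative to $\mathcal B_m$. Let $\Lambda_m$ denote integration subject to the constraints with $l<m$.

Integration over $\tau_{m+1}\in\tau_m+I_m$ maps $U_{m+1}$ into $U_m$. Indeed, it raises the degree by at most one, and an endpoint of integration meets $\mathcal B_{m+1}$ only when $\tau_m\in\mathcal B_m$.

Start from the single node $\tau_0=0$ with weight one. Suppose that a positive rule reproduces $\Lambda_m$ on $U_m$. For each of its nodes, cut the interval $\tau_m+I_m$ at the points of $\mathcal B_{m+1}$. On each piece, use a positive one-dimensional rule with interior nodes that is exact up to degree $2p+n$. Fej\'er's first rule with $2p+n+1$ points is an explicit choice. The combined rule reproduces $\Lambda_{m+1}$ on $U_{m+1}$.

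As long as this rule has more than $\dim U_{m+1}$ nodes, the evaluations at the nodes are linearly dependent on $U_{m+1}$. Shift the weights along such a dependence until one of them first vanishes, and delete that node. This preserves exactness and positivity, and each deletion costs one Gaussian elimination.

The space $U_n$ contains every polynomial of degree at most $2p$ multiplied by the indicator of $1-\tau_n\in I_n$. Deleting the nodes that violate this last constraint, and multiplying the weights by the density of $\omega$, gives the required rule. It has at most $\dim U_n$ nodes, and the work is polynomial in the quantities counted above.

\textit{Transfer matrices.} These follow by linear algebra from the inner products of basis elements. Inner products within one space are given by \eqref{eq:exact}. Between two spaces, they are integrals of polynomials of degree at most $2p$ in the durations of the path of the larger set. The domain has three kinds of constraints: each $t_l$ lies in $I_l$, the sums over disjoint consecutive blocks lie in the intervals of the cell of the smaller set, and the total is one.

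For a monomial $\prod_lt_l^{d_l}$, convolve the functions $t^{d_l}\mathbf 1_{I_l}(t)$ within each block. Restrict each result to the interval of its block, convolve the blocks, and evaluate at one. All these functions are piecewise polynomials in one variable, with degree at most $2p+K$ and at most $4^K$ breakpoints. The integrals are therefore computed exactly within the stated cost.

\subsection{Propagation of errors}
\label{app:stability}

We prove the rest of Lemma \ref{lem:stable}. Write $\delta=\Delta+2^{-p}$. For products, the logarithms of the tables add, and $|\tilde R_1\tilde R_2-R_1R_2|\le|\tilde R_1-R_1|+|\tilde R_2-R_2|$. For extensions, $\|T\tilde R-R\|_\nu\le\|\tilde R-R\|_\nu+C2^{-p}$ by Lemma \ref{lem:nodes}(c).

For an elimination, the argument that gave \eqref{eq:Gerr} shows that $\|\tilde G-G\|_\nu\le2\Delta$. Since $G$ is regular, Lemma \ref{lem:nodes}(c) gives $\|\tilde g-g\|_\nu\le C\delta$. Each constant path has weight at least $W^{-v}$, and $g_0\ge1$, so $|\tilde g_0-g_0|\le C\delta$. Both tables are at least one, and hence $|\ln\tilde g_0-\ln g_0|\le C\delta$. This bounds the error of $\ln z'$. At every node,
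\[
\left|\frac{\tilde g}{[\tilde g_0]}-\frac g{[g_0]}\right|\le|\tilde g-g|+W\max_{s'}|\ln\tilde g_0(s')-\ln g_0(s')| ,
\]
which bounds the error of $R'$. This proves (a).

For (b), we have $\|T\tilde G-G\|_\nu\le C\delta$. The function $DG/4$ is regular and $|D|\le4$. A second use of Lemma \ref{lem:nodes}(c) shows that the numerators in \eqref{eq:weak} differ by at most $C\delta$ in $\nu$-norm. By \eqref{eq:quad}, the denominators differ by at most $C\delta$. Both denominators are at least $1/W$, and the exact numerator has modulus at most four. Therefore
\[
\|\tilde M-M\|_\nu\le C|x|\delta .
\]
The same bound, with a larger constant, holds at each constant path. As an average of $e^{x\s_i\cdot\s_k}$, the function $M$ takes values in $[1/3,3]$, so moving $\tilde M$ into that interval does not increase the error. On that interval, $\ln z'$ and $R'(\s)$ are Lipschitz functions of $M(\s)$ and of the two values of $M$ on constant paths, uniformly in $\s$. This proves (b).

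\subsection{Convergence of the exact iteration}
\label{app:conv}

Let $d(f,g)=\sup\ln(f/g)-\inf\ln(f/g)$, taken over the common support of $f$ and $g$. Birkhoff's theorem \cite{birkhoff} states that a positive kernel whose cross ratios are at most $e^\Gamma$ contracts $d$ by a factor $\tanh(\Gamma/4)$. For the kernel in \eqref{eq:M}, the logarithm of a cross ratio is
\[
\beta J_{ik}(\s_i-\s_i')\cdot(\s_k-\s_k')\le4\beta|J_{ik}| .
\]
The distance $d$ is subadditive under products. Under \eqref{eq:kappa}, a sweep thus contracts the largest distance between cavity distributions by a factor $\kappa$.

Start from $M=1$. The first sweep changes $\mu_{k\to i}$ by at most $2\sum_{j\in\partial k\setminus i}\beta|J_{jk}|\le2\arctanh\kappa$. The densities $\rho_i$ and $\rho_{ij}$ therefore converge geometrically in $d$, with constants that depend only on $\kappa$. Two probability densities at distance $d$ have a ratio between $e^{-d}$ and $e^d$. This gives geometric convergence of $m^z_i$ and $c^{zz}_{ij}$. It also gives that of $m^x_i$, which is the average of a nonnegative function and is at most one. Finally, $\gamma\le2+\arctanh\kappa$.

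\subsection{Off-diagonal interactions}
\label{app:pauli}

We prove Theorem \ref{thm:pauli} by changing the definition of a path. Constants may now also depend on $r$.

Let $\mathcal L(S)$ be the set of strings that flip a spin of $S$, so that $|\mathcal L(S)|\le rv$. Under $\omega$, a path of $S$ consists of a uniform initial configuration and, for each string in $\mathcal L(S)$, an independent Poisson process of marks of rate $b$. At each mark, the spins of $S$ flipped by that string change sign. No periodicity is imposed. The type records the initial configuration and the ordered marks $\alpha_1,\dots,\alpha_n$. The constant paths are those without marks, and each has weight at least $2^{-v}e^{-brv}$. The proof of Lemma \ref{lem:nodes} carries over with at most $rv$ choices per mark. The bound $W$ on the continuation of $\E_if$ becomes $e^{\sqrt2br}$.

Let $\hat H_A(s)$ collect the terms that act on $A$ and flip no spin of $S$, with $\pauz_j$ replaced by $s_j$ for $j\in S$. Let $\hat P^A_\alpha$ be the tensor factor of $\hat P_\alpha$ on $A$. Replace \eqref{eq:F} by
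\[
F(\s)=\Tr_A\left[e^{-\beta t_0\hat H_A(s_0)}\hat P^A_{\alpha_1}e^{-\beta t_1\hat H_A(s_1)}\cdots\hat P^A_{\alpha_n}e^{-\beta t_n\hat H_A(s_n)}\right].
\]
The inserted operators are unitary, so the proof of Lemma \ref{lem:holder} shows that $R$ is regular, although it may now be complex. We let $\clip$ project onto the unit disc. Products are unchanged, since the trace factorizes. Extensions are also unchanged, since the new strings neither act on $A$ nor flip a spin of the old set $S$.

To eliminate $i$, expand in the $r_i\le r$ strings of $\mathcal L(S)\setminus\mathcal L(S\setminus i)$. The average $\E_i$ is now over $\s_i(0)$ and the marks of these strings. Equations \eqref{eq:G} and \eqref{eq:elim} hold with three replacements:
\begin{itemize}
\item $\zeta$ is $z$ times the Boltzmann factor of the diagonal terms that act on $i$ but not on $A$;
\item $W$ becomes $2e^{br_i}$;
\item $\theta_i^{n(\s_i)}$ becomes
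\[
\mathbf 1[\s_i(1)=\s_i(0)]\ \prod_{l=1}^n\big\langle(s_{l-1})_i\big|\hat P^{\{i\}}_{\alpha_l}\big|(s_l)_i\big\rangle\prod_{l:\ \alpha_l\notin\mathcal L(S\setminus i)}\frac{-\beta c_{\alpha_l}}b .
\]
\end{itemize}
The last expression depends only on the type and has modulus at most one. Hence $G$ is regular and $|g|\le2e^{br}$.

The bound $g_0\ge1$ needs a new proof. Put $\hat X=\hat H_{A\cup i}(s')$. The operator $\hat X_0=(\hat X+\pauz_i\hat X\pauz_i)/2$ is $\hat X$ without the terms that flip $i$. Thus $y(s')=\Tr e^{-\beta\hat X_0}$, while $z'(s')=\Tr e^{-\beta\hat X}$. The trace of the exponential is convex and invariant under unitary conjugation, so $y\le z'$. This is the statement $g_0\ge1$.

With $\tilde g_0(s')=\max\{1,\operatorname{Re}\tilde g(s')\}$, the estimates of Appendix \ref{app:stability} for products, extensions and eliminations hold as written. Run the upward pass of Theorem \ref{thm:tree} and then eliminate the spins of the root bag. The remaining table has a single entry, whose exact value is $Z$. Its logarithm is computed with error at most $(2N)^C2^{-p}$.

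For a Pauli string $\hat P$, put $\psi(\lambda)=\ln\Tr e^{-\beta\hat H+\lambda\hat P}$. Then $\psi'(0)=\langle\hat P\rangle$ and $0\le\psi''\le1$. Computing $\psi(0)$ and $\psi(\epsilon)$ within $\epsilon^2/4$ gives $\langle\hat P\rangle$ within $\epsilon$ by a difference quotient. The extra term raises $r$ by at most one, and it raises the treewidth by at most the size of $\hat P$.

\subsection{Classical limit of dQC}
\label{app:classical}

Let all $B_i=0$ in the TFIM. Suppose that $T$ removes spin $i$, and let $s'$ be a constant path of the other spins. The event that they follow $s'$ is a union of cells. Its indicator, restricted to the kept cells, lies in $V_S$, and so
\begin{equation}
(Tf)(s')=W^{|S|-1}\,\nu\big(f\,\mathbf 1[\s_{S\setminus i}\equiv s']\big).
\label{eq:atom}
\end{equation}
For $\theta_i=0$, the function $\tilde G$ vanishes unless $\s_i$ is constant. Then \eqref{eq:atom} gives $\tilde g(s')=\sum_{s_i}\tilde\zeta/\tilde y=1$. Hence $\tilde z'=\tilde y$, which is the classical sum over $s_i$.

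In the update \eqref{eq:weak}, $\tilde G$ depends only on the type, so its extension is exact at the nodes. Equation \eqref{eq:atom} and $\nu(\tilde G)=1/W$ give
\[
\tilde M(s_i)=\sum_{s_k=\pm1}e^{\beta J_{ik}s_is_k}\,\tilde\zeta(s_k)/\tilde y ,
\]
which is the BP update. The formulas of Appendix \ref{app:obs} also involve only constant paths in this limit. The algorithm therefore reproduces the classical results exactly, for every $p$.

\end{document}
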